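# A short proof of the μ-conjecture and the classification of sharp tridiagonal pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nomura and Terwilliger proved that their μ-conjecture implies the classification of sharp tridiagonal pairs, and verified the conjecture for diameter at most 5. We give a short proof of the implication, and of the μ-conjecture for every diameter and every field. The proof is self-contained. It uses Lagrange interpolation, a 2×2 block recursion and one change of scalars.

## 1. Introduction

### Statements

Let $\mathbb F$ be a field. A *tridiagonal system* on a finite-dimensional $\mathbb F$-space $V\ne0$ consists of diagonalizable operators $A,A^*$ and orderings $V_0,\dots,V_d$ and $V_0^*,\dots,V_d^*$ of their eigenspaces such that
$$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad AV_i^*\subseteq V_{i-1}^*+V_i^*+V_{i+1}^*, \tag{1}$$
and no subspace other than $0$ and $V$ is invariant under both operators. Spaces with indices out of range are zero. Write $\theta_i,\theta_i^*$ for the eigenvalues and $E_i,E_i^*$ for the spectral projections. The system is *sharp* if $\dim V_0=1$. By (4) below, this is equivalent to $\dim V_0^*=1$.

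Put
$$\tau_i(z)=\prod_{j<i}(z-\theta_j),\qquad \eta_i(z)=\prod_{j>d-i}(z-\theta_j),\qquad \nu_i=\prod_{j=1}^i(\theta_0^*-\theta_j^*),$$
and define $\eta_i^*$ like $\eta_i$, using the $\theta_j^*$. For a sharp system, define scalars $\zeta_i$ by $E_0^*\tau_i(A)E_0^*=(\zeta_i/\nu_i)E_0^*$. The *parameter array* of the system is $(\theta_i;\theta_i^*;\zeta_i)_{i=0}^d$. Consider the following conditions on an array of scalars.

* **(i)** The $\theta_i$ are distinct, and the $\theta_i^*$ are distinct.
* **(ii)** $\zeta_0=1$, $\zeta_d\neq0$, and $\sum_{i=0}^d\eta_{d-i}(\theta_0)\,\eta^*_{d-i}(\theta_0^*)\,\zeta_i\ne0$.
* **(iii)** The ratios $\dfrac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i}$ and $\dfrac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}$ are equal and independent of $i$ for $2\le i\le d-1$.

Given scalars satisfying (i), let $T$ be the algebra with generators $a,a^*,e_i,e_i^*$ $(0\le i\le d)$ and relations
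$$e_ie_j=\delta_{ij}e_i,\qquad \sum_i e_i=1,\qquad a=\sum_i\theta_ie_i,\qquad e_ia^{*k}e_j=0\quad(0\le k<|i-j|),$$
together with the same relations with starred and unstarred symbols interchanged. Throughout, $e=e_0^*$. The algebra $eTe$ has identity $e$.

**Theorem A (the μ-conjecture).** *If (i) and (iii) hold, then $x_i\mapsto e\tau_i(a)e$ defines an isomorphism $\mu:\mathbb F[x_1,\dots,x_d]\to eTe$.*

**Theorem B (the classification).** *An array of scalars in $\mathbb F$ is the parameter array of a sharp tridiagonal system over $\mathbb F$ if and only if (i)–(iii) hold. The system is then unique up to isomorphism.*

### Previous work

Theorem B was conjectured by Ito and Terwilliger. The main results of Nomura and Terwilliger [1] are that A implies B (Theorem 10.1) and that A holds for $d\le5$ (Theorem 12.1). The latter is a computation with explicit tables.

Ito, Nomura and Terwilliger [2] then proved A, and hence B, in general. Theirs is the only complete proof over an arbitrary field that I know. It has the following parts.

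1. The existence and surjectivity of $\mu$ come from a study of a triple tensor product of subalgebras of $T$ [3, 4].
2. The implication A ⇒ B in [1] uses that study again, with convex sequences, to prove finite dimensionality. It takes necessity from [5, 6] and uniqueness from [4].
3. Systems of $q$-Racah type are constructed in [7] using $U_q(\widehat{\mathfrak{sl}}_2)$, the tridiagonal relations and Drinfel'd polynomials. This gives A for that type [8].
4. A further detailed analysis of $T$, with a density argument, gives A in general [2].

Over $\mathbb C$, see also [9] for $q$ not a root of unity, and the announcement [10].

### What is new

The theorems are known. The contribution is a much shorter proof that replaces all four parts and assumes no result about tridiagonal pairs.

* One interpolation lemma shows that $eTe$ is commutative, that $\mu$ is onto, and that the required modules are finite-dimensional (§2). The implication A ⇒ B, including necessity and uniqueness, then follows quickly (§3).
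* For generic eigenvalues, the injectivity of $\mu$ is read off from leading monomials (§4). No quantum group, Drinfel'd polynomial or irreducibility criterion is needed.
* Section 2 works over a commutative ring. One change of scalars therefore gives every field and every eigenvalue type at once (§5).

Several ideas are borrowed. Constructing a simple module from a character of $eTe$ is the strategy of [1], and starting from the $q$-Racah case is that of [2]. Vandermonde arguments in $T$ appear in [4]. The rewriting in §2 is modelled on the irreducible words of [11]; compare [12], where the bound $\dim V\le2^d$ for sharp systems is already obtained. Lemma 4 and the derivation of (iii) adapt arguments of [5]. The matrices in §4 are, up to normalization, those of Baseilhac [13], who also described product eigenvectors and the block tridiagonal action. Everything we use is proved below.

## 2. Interpolation

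In this section $T$ is defined, by the same presentation, over any commutative ring $\Lambda$ in which all $\theta_i-\theta_j$ and $\theta_i^*-\theta_j^*$ $(i\ne j)$ are units. Lagrange interpolation at these points is then available. Condition (iii) is not assumed.

Let $D_k$ be the span of $1,a,\dots,a^{k-1}$, with $D_0=0$. Let $D$ be the span of the $e_i$. Since $f(a)=\sum f(\theta_i)e_i$ for every polynomial $f$, we have $D=\Lambda[a]=D_{d+1}$. Define $D_k^*$ and $D^*$ likewise. A product of submodules means the span of the products.

**Lemma 1.** *Let $0\le k\le d$.*

* (a) *$ea^kD^*\subseteq ea^kD_k^*+\Lambda\,ea^ke$ and $D^*a^ke\subseteq D_k^*a^ke+\Lambda\,ea^ke$.*
* (b) *$Da^{*k}D\subseteq D_{k+1}a^{*k}D+Da^{*k}D_k$, and likewise with starred and unstarred symbols interchanged.*
* (c) *For $u,v\in D$, the element $ua^{*k}v-va^{*k}u$ is a sum of elements of the same form with $u\in D$ and $v\in D_k$.*

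*Proof.* (a) Given $y\in D^*$, choose $y'\in D_k^*$ with the same coefficients of $e_1^*,\dots,e_k^*$. Since $ea^ke_j^*=0=e_j^*a^ke$ for $j>k$, both $ea^k(y-y')$ and $(y-y')a^ke$ are multiples of $ea^ke$.

(b) An element of $Da^{*k}D$ has the form $s=\sum_{|i-j|\le k}c_{ij}\,e_ia^{*k}e_j$. We find polynomials $f_j$ of degree $\le k$ and $g_i$ of degree $<k$ such that
$$c_{ij}=f_j(\theta_i)+g_i(\theta_j)\qquad(0\le i,j\le d,\ |i-j|\le k). \tag{2}$$
For $m=d,d-1,\dots,0$ in turn, do the following.

* Choose $g_m$ to satisfy the at most $k$ equations with $i=m<j$.
* Then choose $f_m$ to satisfy the at most $k+1$ equations with $j=m\le i$.

In each equation the other polynomial has already been chosen, so interpolation applies. Now
$$s=\sum_jf_j(a)\,a^{*k}e_j+\sum_ie_i\,a^{*k}g_i(a). \tag{3}$$

(c) Here $c_{ii}=0$ and $c_{ij}=-c_{ji}$. We may then take $f_m=-g_m$ at every step. Indeed, with these choices equation $(m,m)$ of (2) is trivial, and equation $(i,m)$ is the negative of equation $(m,i)$. So (3) has the required form. ∎

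Let $B$ be the subalgebra of $eTe$ generated by $eDe$. It is generated by the $e\tau_i(a)e$ with $1\le i\le d$, because $\tau_i$ is monic of degree $i$.

**Proposition 2.**

* (a) *$B$ is commutative.*
* (b) *$eTe=B$.*
* (c) *$eT$ is generated by $2^d$ elements as a left $B$-module.*

*In particular, $\mu:\Lambda[x_1,\dots,x_d]\to eTe$ is well defined and surjective.*

*Proof.* (a) Let
$$S=\{y\in D^*: e\,uyv\,e=e\,vyu\,e\ \text{ for all }u,v\in D\}.$$
We show by induction on $k\le d$ that $a^{*k}\in S$. By Lemma 1(c), it suffices to check the equation for $v\in D_k$. For such $v$ we have $e_j^*ve=0=eve_j^*$ when $j\ge k$. So on both sides we may replace $a^{*k}$ by an element of $D_k^*$ with the same coefficients of $e_0^*,\dots,e_{k-1}^*$. That element lies in $S$ by induction. Hence $S=D^*$, and taking $y=e$ proves (a).

For (b) and (c), a *word* of length $n\ge0$ is an expression
$$w=a^{k_1}a^{*k_2}a^{k_3}\cdots\qquad(n\text{ alternating factors},\ 0\le k_p\le d).$$
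The words span $T$. Give position $p$ the *height* $h_p=nk_p+p$, and give $w$ the *weight* $\sum_p2^{-h_p}$. The heights are distinct integers, and $h_p<h_{p+1}$ exactly when $k_p\le k_{p+1}$.

For $n\ge2$, call $p$ a *valley* if it is lower than each of its one or two neighbours. Suppose we change only the exponents next to a valley $p$, and one neighbour becomes lower than $p$. Then the weight increases: the neighbours contributed at most $2^{-h_p}$ before, and contribute at least $2^{1-h_p}$ afterwards.

Lemma 1(a),(b) therefore gives three rules. In them, $w'$ ranges over heavier words of length $n$, and $w''$ is a word of length $n-2$.

1. If there is a valley $p$ with $1<p<n$, then $w$ is a linear combination of the $w'$.
2. If $1$ is a valley, then $ew$ is a linear combination of the $ew'$ and $(ea^{k_1}e)\,ew''$.
3. If $n$ is odd and is a valley, then $we$ is a linear combination of the $w'e$ and $w''e\,(ea^{k_n}e)$.

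There are finitely many words of each length. We may thus use induction on length and, for fixed length, downward induction on weight.

(b) We show $ewe\in B$. This is clear for $n\le1$. If $n\ge2$ is even, the last factor acts on $e$ as a scalar, and the word shortens. If $n\ge3$ is odd, the lowest position is a valley, and one of the three rules applies.

(c) If the exponents of $w$ are not strictly decreasing, the first $p<n$ with $k_p\le k_{p+1}$ is a valley, and rule 1 or 2 applies. So $eT$ is generated over $B$ by the $ew$ with strictly decreasing exponents. After a final exponent $0$ is dropped, these words correspond to the subsets of $\{1,\dots,d\}$. ∎

## 3. Theorem A implies Theorem B

We work over $\mathbb F$ and assume (i), which every tridiagonal system satisfies by definition.

For a $T$-module $V$, put $V_i=e_iV$ and $V_i^*=e_i^*V$. Then $a,a^*$ satisfy (1). Conversely, iterating (1) gives the defining relations of $T$. So tridiagonal systems with the given eigenvalue sequences are exactly the finite-dimensional simple $T$-modules in which all $V_i$ and $V_i^*$ are nonzero. The two notions of isomorphism agree.

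A *character* is a unital algebra homomorphism $\chi:eTe\to\mathbb F$.

**Lemma 3.** *For each character $\chi$ there is, up to isomorphism, exactly one simple $T$-module $V$ containing a vector $v\neq0$ with $yv=\chi(y)v$ for all $y\in eTe$. It satisfies $eV=\mathbb Fv$ and $\dim V\le2^d$.*

*Proof.* The set
$$J=\{s\in T:\chi(use)=0\text{ for all }u\in eT\}$$
is a left ideal not containing $1$. By Proposition 2(c) it suffices to test $2^d$ elements $u$, so $V=T/J$ has dimension at most $2^d$.

Put $v=1+J$. For $u\in eT$ and $s\in T$ we have $\chi(u\,es\,e)=\chi(ue)\chi(ese)$, which says that $esv=\chi(ese)v$. Thus $eTe$ acts on $v$ by $\chi$, and $eV=\mathbb Fv$. If $sv\ne0$, then $usv=\chi(use)v\ne0$ for some $u\in eT$. Hence every nonzero submodule contains $v$, and $V$ is simple.

Let $(V',v')$ be another such pair, so that $usv'=\chi(use)v'$ for $u\in eT$. The annihilator of $v'$ is then contained in $J$. It is a maximal left ideal, so it equals $J$, and $V'\cong T/J$. ∎

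**Lemma 4.** *If $V$ is a simple $T$-module with $V_0\ne0$, then $e_0$ is injective on $V_0^*$, and $e_d^*$ is injective on $V_d$.*

*Proof.* Put
$$W_i=(V_0^*+\dots+V_i^*)\cap(V_{i+1}+\dots+V_d),$$
so that $W_{-1}=W_d=0$. For $0\le i<d$, (1) gives $(a-\theta_{i+1})W_i\subseteq W_{i+1}$ and $(a^*-\theta_i^*)W_i\subseteq W_{i-1}$. So $\sum W_i$ is a submodule. It lies in $V_1+\dots+V_d\neq V$, and is therefore zero. The two assertions are $W_0=0$ and $W_{d-1}=0$. ∎

In a tridiagonal system we may reverse either ordering, or interchange the two operators. Lemma 4 thus shows that in every tridiagonal system
$$e_i:V_j^*\to V_i\quad\text{and}\quad e_j^*:V_i\to V_j^*\quad\text{are injective for }i,j\in\{0,d\}. \tag{4}$$

Next we interpret (ii). Suppose a character satisfies
$$\chi(e\tau_i(a)e)=\zeta_i/\nu_i\qquad(0\le i\le d). \tag{5}$$
We have $e_d=\tau_d(a)/\tau_d(\theta_d)$ and $e_0=\eta_d(a)/\eta_d(\theta_0)$. Also $\eta_d=\sum_{i=0}^d\eta_{d-i}(\theta_0)\tau_i$, because by induction on $m$ the sum over $i\le m$ equals $\eta_{d-m}(\theta_0)\prod_{j=1}^m(z-\theta_j)$. Since $\nu_d=\nu_i\,\eta^*_{d-i}(\theta_0^*)$, we obtain
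$$\chi(ee_de)=\frac{\zeta_d}{\tau_d(\theta_d)\,\nu_d},\qquad \chi(ee_0e)=\frac{\sum_i\eta_{d-i}(\theta_0)\eta_{d-i}^*(\theta_0^*)\zeta_i}{\eta_d(\theta_0)\,\nu_d}. \tag{6}$$

We now prove Theorem B. Theorem A is used only for existence.

**Existence.** Assume (i)–(iii). By Theorem A there is a character satisfying (5). Let $V$ be its module from Lemma 3, so $\dim V_0^*=1$. By (ii) and (6), $V_0$ and $V_d$ are nonzero. By Lemma 4, so is $V_d^*$.

If $V_i=0$ for some $0<i<d$, then $V_0+\dots+V_{i-1}$ is a nonzero proper submodule, which is impossible. The same argument applies to $V_i^*$. So $V$ is a tridiagonal system. It is sharp by (4), and has the prescribed array by (5).

**Uniqueness.** In a sharp system, $eTe$ acts on the line $V_0^*$ by a character satisfying (5). By Proposition 2(b), the array determines this character. By Lemma 3, the character determines the system.

**Necessity of (ii).** Clearly $\zeta_0=1$. By (4), $ee_0e$ and $ee_de$ are nonzero on $V$. Now apply (6).

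**Necessity of (iii).** Assume $d\ge3$, and compute with operators on $V$. For $i<j$, (1) gives
$$P_{ij}:=e_i^*a^{j-i}e_j^*=e_i^*\,a\,e_{i+1}^*\,a\cdots a\,e_j^*.$$
By (4), $P_{0d}=\eta_d(\theta_0)\,e_0^*e_0e_d^*\ne0$. Each $P_{ij}$ is a factor of $P_{0d}$, so is nonzero. By symmetry, $e_ja^*e_{j+1}\neq0$ for $0\le j<d$.

Lemma 1(c) with $k=1$ gives a polynomial $g$ of degree at most $d$ such that
$$a^2a^*a-aa^*a^2=g(a)a^*-a^*g(a). \tag{7}$$
Suppose $g$ has degree $h>3$, and multiply (7) by $e_0^*$ on the left and $e_h^*$ on the right. The left side becomes zero and the right side a nonzero multiple of $P_{0h}$, a contradiction. So $\deg g\le3$. Let $\sigma$ be the coefficient of $z^3$ in $g$.

Multiplying (7) by $e_{i-2}^*$ and $e_{i+1}^*$ in the same way gives
$$\theta_i^*-\theta_{i-1}^*=\sigma(\theta_{i+1}^*-\theta_{i-2}^*)\qquad(2\le i\le d-1).$$
Multiplying it by $e_j$ and $e_{j+1}$ shows that the divided difference $g[\theta_j,\theta_{j+1}]$ equals $\theta_j\theta_{j+1}$. Hence $g[\theta_{j-1},\theta_j,\theta_{j+1}]=\theta_j$, and
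$$\sigma=g[\theta_{i-2},\theta_{i-1},\theta_i,\theta_{i+1}]=\frac{\theta_i-\theta_{i-1}}{\theta_{i+1}-\theta_{i-2}}.$$
So all the ratios in (iii) equal $1/\sigma$. ∎

*Remark.* If $\mathbb F$ is algebraically closed, then in any tridiagonal system the commutative algebra $eTe$ has a common eigenvector in $V_0^*$. By Lemma 3 the system is sharp. This also gives [1, Theorem 11.2].

## 4. A generic module

Let $K=\mathbb Q(q,\alpha,b,c,\alpha^*,b^*,c^*)$ and $\Omega=K(t_1,\dots,t_d)$, where all the listed symbols are independent indeterminates. For $m\in\mathbb Z$ put
$$\lambda_m=bq^m+cq^{-m},\qquad\lambda_m^*=b^*q^{-m}+c^*q^m.$$
Each sequence has distinct terms. With $\kappa=q-q^{-1}$, let
$$H=\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix},\qquad N(t)=\kappa\begin{pmatrix}0&-t\\bc/t&0\end{pmatrix},\qquad N^*=-\kappa\begin{pmatrix}0&-1\\b^*c^*&0\end{pmatrix}.$$
For $0\le n\le d$, define $2^n\times2^n$ matrices over $\Omega$ by $A_0=\lambda_0$, $A_0^*=\lambda_0^*$ and
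$$A_n=A_{n-1}\otimes H+I\otimes N(t_n),\qquad A_n^*=A_{n-1}^*\otimes H^{-1}+I\otimes N^*.$$
Put $U_n(m)=\ker(A_n-\lambda_m)$ and $U_n^*(m)=\ker(A_n^*-\lambda_m^*)$.

**Lemma 5.** *The space $\Omega^{2^n}$ is the direct sum of the $U_n(m)$ for $m=-n,-n+2,\dots,n$, and*
$$A_n^*\,U_n(m)\subseteq U_n(m-2)+U_n(m)+U_n(m+2).$$
*The same holds with starred and unstarred symbols interchanged.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Write $t=t_n$. For each $m$, the vectors
$$u_m^+=\binom{t}{cq^{-m}},\qquad u_m^-=\binom{t}{bq^m}$$
form a basis of $\Omega^2$. Direct multiplication gives
$$(\lambda_mH+N(t))\,u_m^\pm=\lambda_{m\pm1}u_m^\pm,\qquad H^{-1}u_m^\pm=q^{-1}u_{m\mp2}^\pm. \tag{8}$$
By the first identity, $U_{n-1}(m)\otimes u_m^\pm\subseteq U_n(m\pm1)$. These subspaces span the whole space, which proves the first assertion. It also follows that
$$U_{n-1}(m)\otimes\Omega^2\subseteq U_n(m-1)+U_n(m+1). \tag{9}$$

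Let $v\in U_{n-1}(m)$, and write $A_{n-1}^*v=v_{m-2}+v_m+v_{m+2}$ with $v_j\in U_{n-1}(j)$. By the second identity in (8),
$$A_n^*(v\otimes u_m^\pm)\in q^{-1}v_{m\mp2}\otimes u_{m\mp2}^\pm+\bigl(U_{n-1}(m)+U_{n-1}(m\pm2)\bigr)\otimes\Omega^2.$$
The first term lies in $U_n(m\mp1)$. By (9), the rest lies in $U_n(m\mp1)+U_n(m\pm1)+U_n(m\pm3)$. This proves the inclusion.

The argument used nothing about $N^*$. The substitution $(q,b,c,t)\mapsto(q^{-1},b^*,c^*,1)$ turns $\lambda_m,H,N(t)$ into $\lambda_m^*,H^{-1},N^*$. So the same argument proves the starred statements, with the vectors
$$u_m^{*+}=\binom{1}{c^*q^m},\qquad u_m^{*-}=\binom{1}{b^*q^{-m}}.\qquad∎$$

Let $\Pi_n$ be the spectral projection of $A_n^*$ for the eigenvalue $\lambda_{-n}^*$. Its entries lie in $K$. So for $f\in K[z]$, the trace $\operatorname{tr}(\Pi_nf(A_n))$ is a Laurent polynomial in $t_1,\dots,t_n$ over $K$. Order Laurent monomials lexicographically, with $t_d>\dots>t_1$.

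**Lemma 6.** *The projection $\Pi_n$ has rank one. If $f\in K[z]$ has degree $k$, where $0\le k\le n$, then $\operatorname{tr}(\Pi_nf(A_n))$ has leading monomial $t_nt_{n-1}\cdots t_{n-k+1}$.*

*Proof.* Again we use induction, the case $n=0$ being trivial. The eigenvectors found in Lemma 5 show that $\Pi_n=\Pi_{n-1}\otimes\pi$, where $\pi$ is the projection onto $u_{1-n}^{*-}$ along $u_{1-n}^{*+}$. So $\Pi_n$ has rank one, which also settles the case $k=0$. Neither of these two vectors has a zero coordinate, so the entry $\pi_{21}$ is nonzero.

Let $k\ge1$, and write $A=A_{n-1}$ and $t=t_n$. In block form,
$$A_n=\begin{pmatrix}qA&-\kappa tI\\ \kappa bc\,t^{-1}I&q^{-1}A\end{pmatrix},\qquad\text{so}\qquad f(A_n)=\begin{pmatrix}f_{11}(A)&t\,f_{12}(A)\\t^{-1}f_{21}(A)&f_{22}(A)\end{pmatrix}$$
with $f_{ij}\in K[z]$. For $f=z^k$, the top term of $f_{12}$ comes from the products with exactly one off-diagonal factor. It equals
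$$-\kappa\,(q^{k-1}+q^{k-3}+\dots+q^{1-k})\,z^{k-1}=(q^{-k}-q^k)\,z^{k-1}\ne0.$$
Thus $\deg f_{12}=k-1$ for every $f$ of degree $k$. Finally,
$$\operatorname{tr}(\Pi_nf(A_n))=t\,\pi_{21}\operatorname{tr}(\Pi_{n-1}f_{12}(A))+(\text{terms of degree}\le0\text{ in }t),$$
and the induction hypothesis applies to $f_{12}$. ∎

## 5. Proof of Theorem A

**A universal ring.** In $K$, put
$$\Theta_i=\alpha+\lambda_{2i-d},\qquad\Theta_i^*=\alpha^*+\lambda_{2i-d}^*\quad(i\ge0),\qquad\Gamma=q^2+1+q^{-2}.$$
Both sequences are linear combinations of $1,q^{2i},q^{-2i}$. Hence both satisfy the recurrence
$$y_{i+1}=y_{i-2}+\Gamma\,(y_i-y_{i-1}). \tag{10}$$
By Vandermonde's determinant, $(\Theta_0,\Theta_1,\Theta_2)$ is obtained from $(\alpha,b,c)$ by an invertible $\mathbb Q(q)$-linear map, and likewise with stars. These six elements are therefore algebraically independent over $\mathbb Q(q)$. So
$$\Lambda_0=\mathbb Z[\Gamma,\Theta_0,\Theta_1,\Theta_2,\Theta_0^*,\Theta_1^*,\Theta_2^*]\subset K$$
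is a polynomial ring in the seven listed elements. By (10) it contains every $\Theta_i$ and $\Theta_i^*$.

Let $\Lambda\subset K$ be obtained from $\Lambda_0$ by inverting $\Theta_i-\Theta_j$ and $\Theta_i^*-\Theta_j^*$ for $0\le i<j\le d$. Form the algebra $T_\Lambda$, the polynomials $\tau_k$ and the map $\mu_\Lambda$ over $\Lambda$, using the scalars $\Theta_i,\Theta_i^*$.

**The map $\mu_\Lambda$ is an isomorphism.** It is surjective by Proposition 2.

By Lemma 5, $T_\Lambda$ acts on $\Omega^{2^d}$, with $a$ acting as $\alpha+A_d$, with $a^*$ acting as $\alpha^*+A_d^*$, and with the $e_i,e_i^*$ acting as their spectral projections. In particular, $e$ acts as the rank-one projection $\Pi_d$. Taking traces therefore gives a $\Lambda$-algebra homomorphism $eT_\Lambda e\to\Omega$. It sends $\mu_\Lambda(x_k)$ to
$$m_k=\operatorname{tr}\bigl(\Pi_d\,\tau_k(\alpha+A_d)\bigr).$$
By Lemma 6, the leading monomials of $m_1,\dots,m_d$ are
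$$t_d,\quad t_dt_{d-1},\quad\dots,\quad t_dt_{d-1}\cdots t_1.$$
So distinct monomials in $m_1,\dots,m_d$ have distinct leading monomials. Hence the $m_k$ are algebraically independent over $K$, and $\mu_\Lambda$ is injective.

**Change of scalars.** Let $\theta_i,\theta_i^*\in\mathbb F$ satisfy (i) and (iii). Define a ring homomorphism $\Lambda_0\to\mathbb F$ by sending $\Gamma$ to the common value in (iii), and $\Theta_i,\Theta_i^*$ to $\theta_i,\theta_i^*$ for $i\le2$. When $d\le2$, any images left unspecified are chosen arbitrarily.

By (iii) and (10), this map sends $\Theta_i\mapsto\theta_i$ and $\Theta_i^*\mapsto\theta_i^*$ for all $i\le d$. By (i), it extends to $\Lambda$.

Comparing presentations gives $T=\mathbb F\otimes_\Lambda T_\Lambda$. The $\Lambda$-module $eT_\Lambda e$ is a direct summand of $T_\Lambda$, being the image of the projection $s\mapsto ese$. Hence $eTe=\mathbb F\otimes_\Lambda eT_\Lambda e$. Under this identification $\mu=\mathrm{id}_{\mathbb F}\otimes\mu_\Lambda$, which is an isomorphism. ∎

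This proves Theorem A for every $d$ and every field. By §3, Theorem B follows.
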